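\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\rp}{\mathrm p}
\newcommand{\rs}{\mathrm s}
\newcommand{\gel}{\gamma_{\mathrm{el}}}
\newcommand{\bG}{\mathbf G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\st}{\mathsf t}
\newcommand{\sF}{\mathsf F}
\newcommand{\cA}{\mathcal A}
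\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\adj}{adj}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\title{\Large\bfseries A Short Proof of the Uniform Pole-Subtracted Limiting\\
Absorption Principle for High-Contrast Elastic Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gao's uniform pole-subtracted limiting absorption
principle for \(N\) high-contrast elastic inclusions in \(\R^3\), including the
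two-sided resolvent estimate, the rank-three radiation law, and the bright and
dark pole asymptotics. The proof inverts the free resolvent restricted to the
volume of the inclusions. This operator is entire in the frequency and coercive
at zero. Its inverse replaces the layer potentials, the exterior boundary value
problems, and the fixed-contrast limiting absorption principle. Its first two
Taylor coefficients give the leading radiation matrix in the form
\[
  \Gamma_0=\gel K\st\st^*K,
\]
where \(K\) is the capacitance matrix and \(\st\) embeds the three common
translations. Dark widths follow from the imaginary part of one scalar
equation, and peak heights from Cramer's rule. The argument also covers
Lipschitz inclusions with bounded measurable anisotropic coefficients.
\end{abstract}

\section{Introduction}

\subsection{The low-frequency high-contrast problem}

Consider \(N\) elastic inclusions in \(\R^3\) whose stiffness and density exceed
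those of the background by a factor of order \(\delta^{-1}\). Let
\(\cL_\delta\) be the transmission operator and
\(R_\delta(z)=(\cL_\delta-z)^{-1}\). As \(\delta\downarrow0\), the rigid motions
of the inclusions give rise to resonances at frequencies
\(\omega\asymp\delta^{1/2}\), and the boundary values
\[
  \chi R_\delta^\pm(\omega)\chi
  =\lim_{\varepsilon\downarrow0}
  \chi R_\delta\bigl((\omega\pm\ii\varepsilon)^2\bigr)\chi
\]
of the cutoff resolvent become large. Gao \cite[Theorem~1.2]{Gao} proved that a
single \(6N\times6N\) matrix accounts for all of this growth, and found the
widths and heights of the resonant peaks. (We refer throughout to the main
theorem in the introduction of that paper.) Our purpose is to prove the whole
of that theorem by a simpler argument.

\subsection{Standing assumptions and the main theorem}

The following hypotheses contain those of \cite{Gao}, where the inclusions are
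homogeneous, isotropic, and of class \(C^{2,\alpha}\).

\begin{assumption}\label{ass}
The sets \(D_1,\dots,D_N\subset\R^3\) are bounded connected Lipschitz domains
with disjoint closures. Their union is \(D\), and
\(\Omega=\R^3\setminus\overline D\) is connected. The coefficients are
\[
  C_\delta=\delta^{-1}C_D\mathbf1_D+C_0\mathbf1_\Omega,\qquad
  \rho_\delta=\delta^{-1}\rho_D\mathbf1_D+\rho_0\mathbf1_\Omega .
\]
Here \(C_0\) is isotropic with Lam\'e constants \(\mu_0>0\),
\(3\lambda_0+2\mu_0>0\), and \(\rho_0>0\) is constant. The tensor \(C_D\) is
real, bounded and measurable, has the usual symmetries, and is uniformly
positive on symmetric matrices. The density \(\rho_D\) is measurable and lies
between two positive constants.
\end{assumption}

Put \(m=6N\). Let \(J\) be an isometry of \(\C^m\) onto the subspace of
\(L^2(D,\rho_D\dd x)^3\) consisting of fields that are rigid on each \(D_j\).
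Define the injective map \(\st:\C^3\to\C^m\) by requiring that \(J\st b\) be the
constant field \(b\) on \(D\).

The matrices in the theorem are those of \cite{Gao}. Let \(\gamma_\Sigma\) be
the trace on \(\Sigma=\partial D\), and \(B=\gamma_\Sigma J\). Let
\(\Lambda(\zeta)=\Lambda_0+\ii\zeta\Lambda_1+\cdots\) be the outgoing exterior
Dirichlet-to-Neumann map, \(\cF(\omega)=\cF_0+\omega\cF_1+\cdots\) the
flux-normalized far-field map, and \(\mathsf S_0\) the static single-layer
operator. Then
\begin{equation}\label{eq:boundary-defs}
\begin{gathered}
  K=-B^*\Lambda_0B,\qquad \Gamma_0=B^*\Lambda_1B,\qquad
  \fq g=\int_\Sigma\mathsf S_0^{-1}g\dd S,\\
  \inner{\Gamma_1a}{a}=\norm{\cF_1Ba}^2\quad(a\in\ker\Gamma_0).
\end{gathered}
\end{equation}
The effective matrix \(\cM_\delta(\zeta)\) is the Schur complement, on the rigid
fields, of the interior problem with the Dirichlet-to-Neumann condition, and
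\(\cM_\delta^\pm(\omega)=\cM_\delta(\pm\omega)\). We shall construct these
objects by volume formulas. Appendix~\ref{app} checks that the two descriptions
agree.

A \emph{pole} is a pole of the continuation of \(\chi R_\delta(\zeta^2)\chi\)
from \(\Im\zeta>0\) to a disk about zero. As in \cite{Gao}, its algebraic
multiplicity is its order as a zero of \(\det\cM_\delta\). The matrix \(K\) is
positive definite. For each eigenvalue \(\lambda\), fix a closed disk
\(\Delta_\lambda\subset\{\Re\tau>0\}\), centered at \(\lambda^{1/2}\), that
contains no other root of \(\det(K-\tau^2I)\). The \emph{cluster} of \(\lambda\)
consists of the poles in \(\delta^{1/2}\Delta_\lambda\).

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, let \(s>1/2\), and let
\(\chi\in C_c^\infty(\R^3)\) equal one near \(\overline D\). There are
\(r_0,c,C>0\) such that \textup{(i)} and \textup{(ii)} hold whenever
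\(0<\delta<r_0\) and \(0<\omega<r_0\). In particular they hold for small
\(\delta\) and \(\omega=\delta^{1/2}\tau\), with \(\tau\) in any fixed compact
subset of \((0,\infty)\). The asymptotics in \textup{(iii)} and \textup{(iv)}
refer to \(\delta\downarrow0\).

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item One has
\(\cM_\delta^\pm(\omega)=\delta K-\omega^2I\mp\ii\delta\omega\Gamma_0
+E_\delta^\pm(\omega)\), where
\[
  \norm{E_\delta^\pm}\le C(\delta^2+\delta\omega^2),\qquad
  \norm{\partial_\omega E_\delta^\pm}\le C(\delta^2+\delta\omega),\qquad
  \norm{\partial_\omega^2E_\delta^\pm}\le C\delta .
\]

\item The matrices \(\cM_\delta^\pm(\omega)\) are invertible, the cutoff
boundary values exist in \(\mathcal B(L_s^2,H_{-s}^1)\), and
\[
  \chi R_\delta^\pm(\omega)\chi
  =\cR_{\delta,\mathrm{reg}}^\pm(\omega)
  +\chi\Phi_\delta^\pm(\omega)\,\cM_\delta^\pm(\omega)^{-1}\,
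  \Psi_\delta^\pm(\omega)\chi .
\]
The maps \(\cR_{\delta,\mathrm{reg}}^\pm:L_s^2\to H_{-s}^1\),
\(\chi\Phi_\delta^\pm:\C^m\to H_{-s}^1\) and
\(\Psi_\delta^\pm\chi:L_s^2\to\C^m\) have norms at most \(C\), and
\begin{equation}\label{eq:two-sided}
  c\norm{\cM_\delta^\pm(\omega)^{-1}}
  \le\norm{\chi R_\delta^\pm(\omega)\chi}
  \le C\norm{\cM_\delta^\pm(\omega)^{-1}} .
\end{equation}

\item One has \(\rank\Gamma_0=3\), \(\ker\Gamma_0=\ker(\fq B)\), and
\(\dim\ker\Gamma_0=6N-3\). Let \(\cX_\lambda\) be an eigenspace of \(K\), of
dimension \(r\), with orthogonal projection \(P_\lambda\). Then
\[
  \rank(P_\lambda\Gamma_0P_\lambda)\le3,\qquad
  d_\lambda:=\dim(\cX_\lambda\cap\ker\Gamma_0)\ge r-3 .
\]
The cluster of \(\lambda\) has exactly \(r\) poles, counted with multiplicity,
and they can be labeled so that
\begin{equation}\label{eq:splitting}
  \zeta_\ell(\delta)=(\delta\lambda)^{1/2}-\tfrac{\ii}{2}\delta\gamma_\ell
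  +O(\delta^{3/2}),\qquad 1\le\ell\le r,
\end{equation}
where the \(\gamma_\ell\) are the eigenvalues of
\(\Gamma_\lambda=P_\lambda\Gamma_0|_{\cX_\lambda}\). Exactly \(d_\lambda\) of
the \(\gamma_\ell\) vanish.

\item Let \(\lambda_j\) be a simple eigenvalue of \(K\), with unit eigenvector
\(a_j\) and pole \(\zeta_j(\delta)\). Then
\begin{equation}\label{eq:bright}
  \zeta_j(\delta)=(\delta\lambda_j)^{1/2}
  -\tfrac{\ii}{2}\delta\inner{\Gamma_0a_j}{a_j}+O(\delta^{3/2}).
\end{equation}
If \(a_j\in\ker\Gamma_0\), then moreover
\begin{equation}\label{eq:dark}
  \Im\zeta_j(\delta)=-\tfrac12\delta^2\lambda_j\inner{\Gamma_1a_j}{a_j}
  +O(\delta^{5/2}).
\end{equation}
Uniformly for real \(\omega\in\delta^{1/2}\Delta_{\lambda_j}\),
\begin{equation}\label{eq:line}
  \norm{\chi R_\delta^\pm(\omega)\chi}
  \asymp\delta^{-1/2}\,|\omega-\zeta_j(\delta)|^{-1}.
\end{equation}
The real-axis peak therefore has order \(\delta^{-3/2}\) in the bright case
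\(\inner{\Gamma_0a_j}{a_j}>0\), and order \(\delta^{-5/2}\) in the dark case
\(a_j\in\ker\Gamma_0\), \(\inner{\Gamma_1a_j}{a_j}>0\).
\end{enumerate}
\end{theorem}

\subsection{Contributions}

The proof in \cite{Gao} first establishes a fixed-contrast limiting absorption
principle by parametrix gluing, analytic Fredholm theory, and interior unique
continuation. It then expands boundary integral operators and the exterior
Dirichlet resolvent, obtains an optical identity from Betti's formula at
infinity, and treats bright, dark and multiple eigenvalues by separate
Lyapunov--Schmidt reductions. Three observations remove these steps.

First, let \(T(\zeta)\) be the free resolvent restricted to \(D\), acting from
\((H^1(D)^3)^*\) to \(H^1(D)^3\). It is entire, and \(T(0)\) is coercive by
Plancherel's theorem. The transmission resolvent is an algebraic expression in
the free resolvent and \(T(\zeta)^{-1}\), and each factor of the resulting
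decomposition, apart from \(\cM_\delta^{-1}\), is holomorphic in
\((\delta,\zeta)\) near \((0,0)\). This gives all the uniform bounds at once.
The optical identity becomes the plane-wave formula for
\(\sin(k|x|)/|x|\).

Second, rigid fields have no strain, so \(K=J^*T(0)^{-1}J\). The linear Taylor
coefficient of the fundamental tensor is a constant, and constants are rigid.
Hence \(\Gamma_0=\gel K\st\st^*K\), whose rank is evident.

Third, no resonant branch has to be constructed. Hurwitz's theorem locates each
cluster. The imaginary part of \(\inner{\cM_\delta(\zeta)a}{a}=0\) gives the
width of any pole, and Cramer's rule gives the bright and dark peaks together.

\subsection{Relation to earlier work}

The theorem is due to Gao \cite{Gao}, whose proof is the only earlier one known
to us. We retain three ideas from it: the Schur complement on the rigid fields,
the expression of its imaginary part as radiated power, and the use of rigid
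sources to exclude cancellation. No result of that paper is used. The weaker
hypotheses and the slightly sharper conclusions in Theorem~\ref{thm:main} are
by-products of the method.

For one inclusion, Li and Sini \cite{LiSini} had already found the widths
\(\delta\) and \(\delta^2\) and finite-rank resolvent asymptotics. Their work,
the variational analysis in \cite{CGLR}, and the recent thermoelastic analysis
in \cite{AS} use Dirichlet-to-Neumann maps. Uniform resolvent estimates for an
acoustic bubble are in \cite{LiSiniBubble}. For acoustic clusters, Feppon and
Ammari \cite{FA} exploit analyticity in the frequency and the contrast. The
leading damping in \cite{FA,ADH} is obtained by applying the capacitance matrix
to the constant vector, and our formula for \(\Gamma_0\) is the elastic analogue.

Inverting a restriction of the free resolvent is the idea behind Kre\u\i n-type
formulas; see \cite{Posilicano}, and \cite{MPS} for bubbles, where the
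restriction is to the boundary. Section~\ref{sec:rigid} is a standard Grushin
reduction \cite{SZ}. Formula \eqref{eq:compression} identifies \(\cM_\delta\) as
a Liv\v sic matrix, in the sense of \cite{Howland}.

\subsection{Organization and notation}

Section~\ref{sec:model} reduces the problem to \(D\). Sections~\ref{sec:rigid}
and~\ref{sec:lap} prove parts (i) and (ii), and Section~\ref{sec:poles} proves
parts (iii) and (iv).

Duals are anti-duals. Pairings are linear in the first argument, and
\(\inner{v}{\varphi}=\overline{\inner{\varphi}{v}}\). We write
\(\widehat\varphi(\xi)=\int e^{-\ii\xi\cdot x}\varphi(x)\dd x\),
\(L_s^2=\langle x\rangle^{-s}L^2(\R^3)^3\), and
\(H_{-s}^1=\langle x\rangle^{s}H^1(\R^3)^3\). The symmetric gradient is
\(e(u)\). We fix an open ball \(\BB\supset\supp\chi\). An operator family is
\emph{regular} if it is norm-holomorphic in \((\delta,\zeta)\) near the closed
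bidisk \(|\delta|,|\zeta|\le r_0\). Such a family and each of its derivatives
are bounded on the bidisk. The number \(r_0\) will be decreased finitely many
times.

\section{The Transmission Model and the Volume Reduction}\label{sec:model}

\subsection{The operator and three classical facts}

The operator \(\cL_\delta\ge0\) is the self-adjoint operator in
\(L^2(\R^3,\rho_\delta\dd x)^3\) associated with the form
\(\int C_\delta e(u):\overline{e(v)}\dd x\) on \(H^1(\R^3)^3\). Put
\(\cV=H^1(D)^3\), and define operators with values in \(\cV^*\) by
\begin{gather*}
  \inner{A_Du}{v}=\int_DC_De(u):\overline{e(v)}\dd x,\qquad
  \inner{\fm u}{v}=\int_D\rho_Du\cdot\overline v\dd x,\\
  \inner{A_0(\zeta)u}{v}
  =\int_D\bigl(C_0e(u):\overline{e(v)}-\rho_0\zeta^2u\cdot\overline v\bigr)\dd x .
\end{gather*}
Then \(J^*\fm J=I\), and \(\cV=J\C^m\oplus\cV_\perp\) with
\(\cV_\perp=\cV\cap\ker(J^*\fm)\). Let \(\phi_k(x)=e^{\ii k|x|}/(4\pi|x|)\). We
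use the following facts.

\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item\label{F:ext} \emph{Extension and trace} \cite{McLean}. The restriction
\(H^1(\R^3)^3\to\cV\) and the trace
\(\gamma_\Sigma:\cV\to H^{1/2}(\Sigma)^3\) are bounded and have bounded right
inverses.
\item\label{F:korn} \emph{Korn's inequality} \cite[Chapter~I, \S2]{OSY}, applied
on each \(D_j\). One has \(\norm{v}_{\cV}\le C\norm{e(v)}_{L^2(D)}\) for
\(v\in\cV_\perp\).
\item\label{F:rellich} \emph{Rellich's lemma} \cite[Chapter~2]{CK}. A radiating
solution of the scalar Helmholtz equation with zero far-field pattern vanishes
near infinity, and so, by analyticity, in the connected set \(\Omega\). Thus, if
\(k>0\) and \(g\) is a distribution supported in \(\overline D\) with
\(\widehat g=0\) on \(\{|\xi|=k\}\), then \(\phi_k*g=0\) in \(\Omega\).
\end{enumerate}

We identify \(\varphi\in\cV^*\) with the distribution
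\(v\mapsto\inner{\varphi}{v|_D}\), which is supported in \(\overline D\). By
\ref{F:ext}, its norms in \(\cV^*\) and \(H^{-1}(\R^3)^3\) are equivalent.

\subsection{The free resolvent on the inclusions}

Put \(\alpha_\rp=\lambda_0+2\mu_0\) and \(\alpha_\rs=\mu_0\). For
\(\sigma\in\{\rp,\rs\}\) let \(\beta_\sigma=(\rho_0/\alpha_\sigma)^{1/2}\) and
\(k_\sigma=\beta_\sigma\zeta\). For \(\theta\in\mathbb S^2\) let
\(\Pi_\rp(\theta)=\theta\theta^{\mathsf T}\) and \(\Pi_\rs=I-\Pi_\rp\). The free
operator
\[
  P_0(\zeta)=-\alpha_\rp\nabla\dv+\alpha_\rs\curl\curl-\rho_0\zeta^2
\]
has the Kupradze fundamental tensor
\begin{equation}\label{eq:kupradze}
  \bG^\zeta=\alpha_\rs^{-1}\phi_{k_\rs}I
  +(\rho_0\zeta^2)^{-1}\nabla\nabla^{\mathsf T}(\phi_{k_\rs}-\phi_{k_\rp}).
\end{equation}
For \(\Im\zeta\ge0\) with \(\zeta^2\notin(0,\infty)\), its Fourier transform is
\(\sum_\sigma(\alpha_\sigma|\xi|^2-\rho_0\zeta^2)^{-1}\Pi_\sigma(\xi/|\xi|)\).
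Set \(R_0(\zeta)\varphi=\bG^\zeta*\varphi\). For \(\Im\zeta>0\), this is the
inverse of \(P_0(\zeta):H^1(\R^3)^3\to H^{-1}(\R^3)^3\). Our basic operator is
\[
  T(\zeta):\cV^*\to\cV,\qquad T(\zeta)\varphi=(R_0(\zeta)\varphi)|_D .
\]
Let \(\iota=J\st:\C^3\to\cV\) be the inclusion of the constants, so that
\(\iota^*\varphi=\widehat\varphi(0)\).

\begin{lemma}\label{lem:T}
The family \(R_0(\zeta)\) is entire as a map from the elements of
\(H^{-1}(\R^3)^3\) supported in \(\overline\BB\) to \(H^1(\BB)^3\). Moreover
\(T(\zeta)^*=T(-\overline\zeta)\) and
\begin{equation}\label{eq:T-expansion}
  T(\zeta)=T_0+\ii\zeta\gel\,\iota\iota^*+O(\zeta^2),\qquad
  \gel=\frac{2\beta_\rs^3+\beta_\rp^3}{12\pi\rho_0},
\end{equation}
where \(T_0\) is coercive. Consequently \(T(\zeta)^{-1}\) is regular.
\end{lemma}

\begin{proof}
Expanding the exponentials in \eqref{eq:kupradze} gives
\(\bG^\zeta=\sum_{n\ge0}(\ii\zeta)^n\bG_n\), with
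\[
  \bG_n=\frac1{4\pi\rho_0}\left(
  \frac{\beta_\rs^{n+2}}{n!}|x|^{n-1}I
  -\frac{\beta_\rs^{n+2}-\beta_\rp^{n+2}}{(n+2)!}
  \nabla\nabla^{\mathsf T}|x|^{n+1}\right).
\]
Each \(\bG_n\) is real, even, symmetric, and homogeneous of degree \(n-1\), and
\(\bG_1=\gel I\). Let \(\psi\in C_c^\infty(\R^3)\) equal one near
\(\overline\BB-\overline\BB\). Then
\[
  |\widehat{\psi\bG_n}(\xi)|\le C^{n+1}\langle\xi\rangle^{-2}/n! .
\]
For \(n\ge1\) this holds because \(\norm{\psi\bG_n}_{W^{2,1}}\le C^{n+1}/n!\).
For \(n=0\) it holds because \(|\widehat{\bG_0}|\le C|\xi|^{-2}\) and
\(\widehat\psi\) is a Schwartz function. So convolution with \(\psi\bG_n\) maps
\(H^{-1}\) to \(H^1\) with norm at most \(C^{n+1}/n!\), which proves that
\(R_0\) is entire. The listed properties of \(\bG_n\) give the adjoint relation
and \eqref{eq:T-expansion}. Finally, by Plancherel's theorem and \ref{F:ext},
\[
  \inner{T_0\varphi}{\varphi}
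  =\frac1{(2\pi)^3}\int\sum_\sigma
  \frac{|\Pi_\sigma\widehat\varphi(\xi)|^2}{\alpha_\sigma|\xi|^2}\dd\xi
  \ge c\norm{\varphi}_{H^{-1}}^2\ge c'\norm{\varphi}_{\cV^*}^2 .
\]
Thus \(T_0\) is invertible, and a Neumann series inverts \(T(\zeta)\) near zero.
\end{proof}

Define the entire family
\(\sF(\zeta):\cV^*\to L^2(\mathbb S^2)^3\oplus L^2(\mathbb S^2)^3\) by
\[
  (\sF(\zeta)\varphi)_\sigma(\theta)
  =\frac{(\beta_\sigma/\alpha_\sigma)^{1/2}}{4\pi}\,
  \Pi_\sigma(\theta)\,\widehat\varphi(k_\sigma\theta),\qquad \sigma=\rp,\rs .
\]

\begin{lemma}\label{lem:plane}
For real \(\omega\) and \(\varphi\in\cV^*\), one has
\(\Im\inner{T(\omega)\varphi}{\varphi}=\omega\norm{\sF(\omega)\varphi}^2\).
\end{lemma}

\begin{proof}
For real \(k\),
\(\Im\phi_k(x)=\sin(k|x|)/(4\pi|x|)
=k(4\pi)^{-2}\int_{\mathbb S^2}e^{\ii k\theta\cdot x}\dd\theta\).
Inserting this in \eqref{eq:kupradze} gives
\[
  \Im\bG^\omega(x-y)=\frac{\omega}{(4\pi)^2}\sum_\sigma
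  \frac{\beta_\sigma}{\alpha_\sigma}\int_{\mathbb S^2}
  \Pi_\sigma(\theta)e^{\ii k_\sigma\theta\cdot(x-y)}\dd\theta .
\]
This smooth function is the kernel of \((T(\omega)-T(\omega)^*)/2\ii\). Pair it
with \(\varphi(y)\) and \(\overline{\varphi(x)}\).
\end{proof}

\subsection{Exact reduction to the inclusions}

For \(f\in L^2(\BB)^3\), extended by zero, put
\(w=R_0(\zeta)(\rho_0\mathbf1_\Omega f)\). Define the regular families
\begin{equation}\label{eq:defs}
\begin{aligned}
  Z(\zeta)&=T(\zeta)^{-1}-A_0(\zeta),&\qquad
  \cA_\delta(\zeta)&=A_D-\zeta^2\fm+\delta Z(\zeta),\\
  \cT(\zeta)&=R_0(\zeta)T(\zeta)^{-1},&
  \cJ_\delta(\zeta)f&=\fm(f|_D)+\delta T(\zeta)^{-1}(w|_D).
\end{aligned}
\end{equation}
We often omit the arguments \(\delta\) and \(\zeta\).

\begin{proposition}\label{prop:reduction}
Let \(0<\delta<r_0\), \(|\zeta|<r_0\), and \(\Im\zeta>0\). If
\(u=R_\delta(\zeta^2)f\) and \(v=u|_D\), then
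\[
  \cA v=\cJ f,\qquad u=w+\cT(v-w|_D).
\]
\end{proposition}

\begin{proof}
Since \(\zeta^2\notin[0,\infty)\), the field \(u\in H^1(\R^3)^3\) exists and is
a weak solution of
\(-\dv(C_\delta e(u))-\zeta^2\rho_\delta u=\rho_\delta f\). Adding and
subtracting the background form on \(D\), we write this as
\[
  P_0u=\rho_0\mathbf1_\Omega f+\varphi,\qquad
  \varphi=A_0v+\delta^{-1}\bigl(\fm(f|_D)-(A_D-\zeta^2\fm)v\bigr)\in\cV^* .
\]
Hence \(u=w+R_0\varphi\). Restriction to \(D\) gives
\(\varphi=T^{-1}(v-w|_D)\), which is the second assertion. Equating the two
expressions for \(\varphi\) gives the first.
\end{proof}

\section{Rigid Modes and the Effective Matrix}\label{sec:rigid}

\subsection{The Schur complement}

At \((\delta,\zeta)=(0,0)\) we have \(\cA=A_D\), which is coercive on
\(\cV_\perp\) by \ref{F:korn}. After decreasing \(r_0\), we obtain a regular
family \(Q_\delta(\zeta):\cV^*\to\cV_\perp\) such that \(Qg\) is the unique
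element of \(\cV_\perp\) for which \(\cA Qg-g\) annihilates \(\cV_\perp\).
Define the regular families
\[
  S=J-Q\cA J,\qquad L=J^*-J^*\cA Q,\qquad \cM=J^*\cA S .
\]
We have \(A_DJ=0\) and \(J^*A_D=0\). The definition of \(\cV_\perp\) gives
\(Q\fm J=0\) and \(J^*\fm Q=0\). Therefore
\begin{equation}\label{eq:SLM}
  S=J-\delta QZJ,\qquad L\fm J=I,\qquad
  \cM=\delta W-\zeta^2I,\quad\text{where } W=J^*ZS .
\end{equation}

\begin{lemma}\label{lem:schur}
If \(\cA v=g\) and \(a=J^*\fm v\), then \(v=Qg+Sa\) and \(\cM a=Lg\).
\end{lemma}

\begin{proof}
Since \(v-Ja\in\cV_\perp\), we have \(v-Ja=Q(g-\cA Ja)\). This is the first
identity. Applying \(J^*\cA\) to it gives the second.
\end{proof}

\subsection{Expansion and optical identity}

Set
\begin{equation}\label{eq:K}
  K=J^*T_0^{-1}J,\qquad \Gamma_0=\gel K\st\st^*K .
\end{equation}
The matrix \(K\) is positive definite because \(T_0\) is coercive and \(J\) is
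injective.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
By \eqref{eq:T-expansion},
\(T^{-1}=T_0^{-1}-\ii\zeta\gel T_0^{-1}\iota\iota^*T_0^{-1}+O(\zeta^2)\).
Since \(\iota=J\st\) and \(A_0(\zeta)J=O(\zeta^2)\),
\begin{equation}\label{eq:JZJ}
  J^*Z(\zeta)J=K-\ii\zeta\Gamma_0+\zeta^2E_2(\zeta)
\end{equation}
with \(E_2\) regular. By \eqref{eq:SLM}, with the regular family
\(E_1=-J^*ZQZJ\),
\begin{equation}\label{eq:M-expansion}
  \cM_\delta(\zeta)=\delta K-\zeta^2I-\ii\delta\zeta\Gamma_0
  +\delta^2E_1+\delta\zeta^2E_2 .
\end{equation}
Taking \(\zeta=\pm\omega\) gives all three bounds.
\end{proof}

Define the regular family \(Y_\delta(\zeta)=\sF(\zeta)T(\zeta)^{-1}S_\delta(\zeta)\).

\begin{lemma}\label{lem:optical}
For real \(\delta,\omega\) in the bidisk, \(\cM_\delta(-\omega)=\cM_\delta(\omega)^*\) and
\begin{equation}\label{eq:optical}
  \Im\inner{\cM_\delta(\omega)a}{a}=-\delta\omega\norm{Y_\delta(\omega)a}^2,
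  \qquad a\in\C^m .
\end{equation}
\end{lemma}

\begin{proof}
The functional \(\cA Sa\) annihilates \(\cV_\perp\), so
\(\inner{\cM a}{b}=\inner{\cA Sa}{v}\) for every \(v\in Jb+\cV_\perp\). The
choice \(v=S(-\omega)b\) and the relation \(\cA(\omega)^*=\cA(-\omega)\) give
the first claim. Now take \(b=a\), \(v=S(\omega)a\), and
\(\varphi=T(\omega)^{-1}v\). All terms of \(\cA(\omega)\) except
\(\delta T(\omega)^{-1}\) are Hermitian. Hence
\(\Im\inner{\cM a}{a}=\delta\Im\inner{\varphi}{T\varphi}\), and
Lemma~\ref{lem:plane} gives \eqref{eq:optical}.
\end{proof}

\section{The Pole-Subtracted Limiting Absorption Principle}\label{sec:lap}

\subsection{The resolvent identity}

With \(f\) and \(w\) as in \eqref{eq:defs}, put
\[
  \cR f=w+\cT(Q\cJ f-w|_D),\qquad \cR_{\mathrm{reg}}=\chi\cR\chi,\qquad
  \Phi=\cT S,\qquad \Psi=L\cJ .
\]
The maps \(\chi:L_s^2\to L^2(\BB)^3\) and \(\chi:H^1(\BB)^3\to H_{-s}^1\) are
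bounded. So \(\cR_{\mathrm{reg}}\), \(\chi\Phi\) and \(\Psi\chi\) are regular in
the norms of Theorem~\ref{thm:main}(ii). Let \(J_0:\C^m\to L_s^2\) be \(J\)
extended by zero, and define \(J_1:H_{-s}^1\to\C^m\) by \(J_1u=J^*\fm(u|_D)\).

\begin{proposition}\label{prop:identity}
Let \(0<\delta<r_0\), \(|\zeta|<r_0\), and \(\Im\zeta>0\). Then
\(\cM_\delta(\zeta)\) is invertible and
\begin{align}
  \chi R_\delta(\zeta^2)\chi&=\cR_{\mathrm{reg}}+\chi\Phi\,\cM^{-1}\Psi\chi,
  \label{eq:identity}\\
  \cM^{-1}&=J_1\,\chi R_\delta(\zeta^2)\chi\,J_0 .\label{eq:compression}
\end{align}
\end{proposition}

\begin{proof}
Let \(u=R_\delta(\zeta^2)f\) and \(a=J^*\fm(u|_D)\).
Proposition~\ref{prop:reduction} and Lemma~\ref{lem:schur} give
\(u=\cR f+\Phi a\) and \(\cM a=\Psi f\). For \(f=J_0b\) we have \(w=0\), so
\(\Psi f=L\fm Jb=b\). Thus \(\cM\) is onto, and \eqref{eq:compression} holds
because \(\chi=1\) on \(D\). For general \(f\), it follows that
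\(a=\cM^{-1}\Psi f\), which gives \eqref{eq:identity}.
\end{proof}

Formula \eqref{eq:identity} continues the cutoff resolvent meromorphically to
\(|\zeta|<r_0\), and \eqref{eq:compression} persists. Together they show that
the poles are exactly the zeros of \(\det\cM_\delta\).

\subsection{Boundary values and the norm law}

\begin{lemma}\label{lem:real}
If \(r_0\) is small enough, then \(\cM_\delta(\pm\omega)\) is invertible for
\(0<\delta,\omega<r_0\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:optical} it suffices to treat \(+\omega\). Suppose that
\(\cM_\delta(\omega)a=0\), and put \(\varphi=T^{-1}Sa\) and \(U=R_0\varphi\). By
\eqref{eq:optical}, \(\sF(\omega)\varphi=0\). This means that the Fourier
transforms of \(\dv\varphi\) and \(\curl\varphi\) vanish on the spheres of radii
\(k_\rp\) and \(k_\rs\), respectively. From \eqref{eq:kupradze},
\[
  \dv U=\alpha_\rp^{-1}\phi_{k_\rp}*\dv\varphi,\qquad
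  \curl U=\alpha_\rs^{-1}\phi_{k_\rs}*\curl\varphi .
\]
Both vanish in \(\Omega\) by \ref{F:rellich}. Since \(P_0(\omega)U=0\) in
\(\Omega\), it follows that \(U=0\) there. But \(U\in H^1(\BB)^3\) and
\(U|_D=Sa\), so \(\gamma_\Sigma Sa=0\).

An affine field that vanishes on \(\partial D_j\) is zero, so \(B\) is
injective. By \eqref{eq:SLM}, \(\gamma_\Sigma S=B+O(\delta)\) is also injective
when \(r_0\) is small. Hence \(a=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Take \(\zeta=\pm\omega+\ii\varepsilon\), so that
\(\zeta^2=(\omega\pm\ii\varepsilon)^2\). By Lemma~\ref{lem:real}, the right side
of \eqref{eq:identity} converges in norm as \(\varepsilon\downarrow0\). This
gives the boundary values and their decomposition, with the superscript \(\pm\)
denoting evaluation at \(\zeta=\pm\omega\). The three maps are uniformly bounded
because they are regular. The upper bound in \eqref{eq:two-sided} follows, since
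\(\norm{\cM}\le C\) implies \(1\le C\norm{\cM^{-1}}\). The lower bound follows
from \eqref{eq:compression}.
\end{proof}

\section{Radiation, Resonance Poles, and Line Shapes}\label{sec:poles}

\subsection{The rank-three law}

The matrix \(K\st\) has rank three, so \eqref{eq:K} gives
\[
  \Gamma_0\ge0,\qquad \rank\Gamma_0=3,\qquad \ker\Gamma_0=\ker(\st^*K).
\]
Here \(\st^*K=\iota^*T_0^{-1}J\) is the total-force map \(\fq B\); see
Proposition~\ref{prop:same}. Since \(\st^*a=\int_D\rho_DJa\dd x\), an eigenvector
of \(K\) lies in \(\ker\Gamma_0\) exactly when its total momentum is zero.
Compression does not increase rank, and \(\Gamma_0\ge0\) implies
\(\ker\Gamma_\lambda=\cX_\lambda\cap\ker\Gamma_0\). This proves all the
algebraic assertions of Theorem~\ref{thm:main}(iii).

Write
\begin{equation}\label{eq:Y}
  Y_\delta(\zeta)=Y^{(0)}+\zeta Y^{(1)}+O(|\delta|+|\zeta|^2),\qquad
  Y^{(0)}=\sF(0)T_0^{-1}J .
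\end{equation}
The second radiation form is \(\inner{\Gamma_1a}{a}=\norm{Y^{(1)}a}^2\) for
\(a\in\ker\Gamma_0\). Since \(\sF(0)\varphi\) depends only on
\(\widehat\varphi(0)=\iota^*\varphi\), the map \(Y^{(0)}\) vanishes on
\(\ker\Gamma_0\).

\subsection{Pole clusters}

Put \(h=\delta^{1/2}\). By \eqref{eq:M-expansion}, locally uniformly in
\(\tau\in\C\),
\begin{equation}\label{eq:H}
  H_h(\tau):=\delta^{-1}\cM_\delta(h\tau)
  =K-\tau^2I-\ii h\tau\Gamma_0+O(h^2).
\end{equation}
The next proposition completes the proof of part (iii). Its case \(r=1\) gives
\eqref{eq:bright}.

\begin{proposition}\label{prop:cluster}
For small \(\delta\), the cluster of \(\lambda\) consists of
\(r=\dim\cX_\lambda\) poles, and they satisfy \eqref{eq:splitting}. Let \(a\) be
a unit vector in \(\ker\cM_\delta(\zeta_\ell)\). If \(\gamma_\ell=0\), then
\(\dist(a,\cX_\lambda\cap\ker\Gamma_0)=O(\delta^{1/2})\). If
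\(\Gamma_0P_\lambda=0\), then \(a-P_\lambda a=O(\delta)\).
\end{proposition}

\begin{proof}
Write \(\kappa=\lambda^{1/2}\), \(P=P_\lambda\), and \(P'=I-P\). By
\eqref{eq:H} and Hurwitz's theorem, \(\det H_h\) has exactly \(r\) zeros in
\(\Delta_\lambda\) for small \(h\). Locally uniformly in \(z\),
\begin{equation}\label{eq:Hz}
  H_h(\kappa+hz)=K-\lambda I-h\kappa(2zI+\ii\Gamma_0)+O(h^2).
\end{equation}
Since \(P(K-\lambda I)=0\), it follows that
\[
  (h^{-1}P+P')H_h(\kappa+hz)\longrightarrow
  -\kappa P(2zI+\ii\Gamma_0)+P'(K-\lambda I).
\]
The limit is block triangular on \(\cX_\lambda\oplus\cX_\lambda^\perp\), and its
determinant is a nonzero multiple of \(\prod_\ell(2z+\ii\gamma_\ell)\). By
Hurwitz's theorem again, the \(r\) zeros have the form \(\kappa+hz_\ell\) with
\(z_\ell\to-\ii\gamma_\ell/2\).

Apply \eqref{eq:Hz}, with \(z=z_\ell\), to the null vector \(a\). Since
\(K-\lambda I\) is invertible on \(\cX_\lambda^\perp\), the \(P'\)-component
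first gives \(P'a=O(h)\). The two components then become
\begin{equation}\label{eq:rows}
  (2z_\ell I+\ii\Gamma_\lambda)Pa=O(h),\qquad
  (K-\lambda I)P'a=\ii h\kappa P'\Gamma_0Pa+O(h^2).
\end{equation}
As \(\Gamma_\lambda\) is Hermitian and \(|Pa|\to1\), the first relation implies
\(\min_k|2z_\ell+\ii\gamma_k|=O(h)\). For small \(h\) the minimum is attained at
\(k=\ell\), and \eqref{eq:splitting} follows. If \(\gamma_\ell=0\), the first
relation gives \(\Gamma_\lambda Pa=O(h)\), so \(a\) lies within \(O(h)\) of
\(\ker\Gamma_\lambda\). If \(\Gamma_0P=0\), the second gives \(P'a=O(h^2)\).
\end{proof}

\subsection{Radiative widths and peak heights}

\begin{lemma}\label{lem:width}
Let \(\zeta\) be any pole in a cluster, let \(\omega=\Re\zeta\), and let \(a\)
be a unit vector in \(\ker\cM_\delta(\zeta)\). Then
\[
  \Im\zeta=-\tfrac12\delta\,\norm{Y_\delta(\omega)a}^2
  \bigl(1+O(\delta^{1/2})\bigr).
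\]
\end{lemma}

\begin{proof}
Put \(y=\Im\zeta\). By \eqref{eq:SLM} and the regularity of \(W\),
\[
  \zeta^2=\delta\inner{W_\delta(\zeta)a}{a}
  =\delta\inner{W_\delta(\omega)a}{a}+O(\delta|y|).
\]
Taking imaginary parts and using \eqref{eq:optical}, we get
\(2\omega y=-\delta\omega\norm{Y_\delta(\omega)a}^2+O(\delta|y|)\). Since
\(\omega\asymp\delta^{1/2}\), the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iv)}]
It remains to prove \eqref{eq:dark} and \eqref{eq:line}. Suppose that
\(\Gamma_0a_j=0\). By Proposition~\ref{prop:cluster},
\(\omega=\Re\zeta_j=(\delta\lambda_j)^{1/2}+O(\delta^{3/2})\), and the unit null
vector can be chosen with \(a=a_j+O(\delta)\). Since \(Y^{(0)}a_j=0\),
expansion \eqref{eq:Y} gives
\[
  Y_\delta(\omega)a=(\delta\lambda_j)^{1/2}Y^{(1)}a_j+O(\delta).
\]
Lemma~\ref{lem:width} now gives \eqref{eq:dark}.

For any simple \(\lambda_j\), put \(\Delta=\Delta_{\lambda_j}\) and factor
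\(\det H_h(\tau)=(\tau-\zeta_j/h)\,d_h(\tau)\). The holomorphic functions
\(d_h\) converge to \(\det(K-\tau^2I)/(\tau-\lambda_j^{1/2})\) uniformly on
\(\partial\Delta\), and hence on \(\Delta\). The limit has no zero there. Also
\(\adj H_h\to\adj(K-\tau^2I)\) uniformly on \(\Delta\). This limit has no zero
either, because \(K-\tau^2I\) has rank at least \(m-1\). By Cramer's rule,
\[
  \norm{\cM_\delta(h\tau)^{-1}}=\delta^{-1}\norm{H_h(\tau)^{-1}}
  \asymp\delta^{-1}|\tau-\zeta_j/h|^{-1}
  =\delta^{-1/2}|h\tau-\zeta_j|^{-1}.
\]
Together with \eqref{eq:two-sided} and \(\cM_\delta^-=(\cM_\delta^+)^*\), this
proves \eqref{eq:line}. The maximum of the right side of \eqref{eq:line} over
real \(\omega\) is \(\delta^{-1/2}|\Im\zeta_j|^{-1}\). By \eqref{eq:bright} and
\eqref{eq:dark}, it has order \(\delta^{-3/2}\) in the bright case and
\(\delta^{-5/2}\) in the dark case.
\end{proof}

\section{Concluding Remarks and Scope}

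Apart from boundedness and symmetry, the interior tensor enters only through
Korn's inequality. In particular, Lemma~\ref{lem:real} needs no unique
continuation inside \(D\): a resonant state is nearly rigid, so it cannot have
zero trace. This is why rough anisotropic coefficients require no extra work.

The constants depend on the extension constant of \(D\), so the geometry must
stay fixed, as in \cite{Gao}. That paper also contains results beyond its main
theorem, which we have not reproved. They include the limiting absorption
principle without cutoffs at arbitrary positive frequency, second-order widths
in a degenerate eigenspace, and the sphere and dimer examples.

\appendix

\section{Agreement with the Boundary Formulation}\label{app}

We check that the objects constructed above are those in
\eqref{eq:boundary-defs}. For \(\Im\zeta>0\), let \(U\in H^1(\Omega)^3\) solve
\(P_0(\zeta)U=0\) with trace \(g\). It is unique, since testing a solution with
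zero trace against itself gives a contradiction to
\(\zeta^2\notin[0,\infty)\) unless that solution vanishes. With the normal
pointing into \(\Omega\), its traction \(\Lambda(\zeta)g\) is defined by
\begin{equation}\label{eq:dtn}
  -\inner{\Lambda(\zeta)g}{\gamma_\Sigma v}
  =\int_\Omega\bigl(C_0e(U):\overline{e(v)}
  -\rho_0\zeta^2U\cdot\overline v\bigr)\dd x,\qquad v\in H^1(\R^3)^3 .
\end{equation}
At real frequency one takes the outgoing limit. If \(F_\sigma g\) is the
coefficient of \(e^{\ii k_\sigma|x|}/|x|\) in \(U\) at infinity, then
\(\cF(\omega)g=((\rho_0\alpha_\sigma)^{1/4}F_\sigma g)_{\sigma=\rp,\rs}\).
Finally, \(\mathsf S_0=\gamma_\Sigma T_0\gamma_\Sigma^*\), which is coercive by
Lemma~\ref{lem:T} and \ref{F:ext}.

\begin{proposition}\label{prop:same}
For \(|\zeta|<r_0\) and \(0<\omega<r_0\),
\[
  Z(\zeta)=-\gamma_\Sigma^*\Lambda(\zeta)\gamma_\Sigma,\qquad
  \cF(\omega)\gamma_\Sigma=\sF(\omega)T(\omega)^{-1},\qquad
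  \fq B=\st^*K .
\]
\end{proposition}

\begin{proof}
Let \(u\in\cV\) and \(\Im\zeta>0\). The field \(U=\cT u\) equals \(u\) in \(D\)
and satisfies \(P_0U=T^{-1}u\), so it is the exterior solution with trace
\(\gamma_\Sigma u\). Test this equation against \(v\) and subtract the integral
over \(D\). By \eqref{eq:dtn}, the result is the first identity. Since
\(\gamma_\Sigma\) has a right inverse, that identity also continues \(\Lambda\)
to the disk.

At real frequency, \(\cT u=\bG^\omega*T^{-1}u\) is the outgoing solution.
Formula \eqref{eq:kupradze} gives, as \(\varrho\to\infty\),
\[
  \bG^\omega(\varrho\theta-y)=\sum_\sigma
  \frac{e^{\ii k_\sigma\varrho}}{4\pi\alpha_\sigma\varrho}\,
  \Pi_\sigma(\theta)e^{-\ii k_\sigma\theta\cdot y}+O(\varrho^{-2}),
\]
locally uniformly in \(y\) together with \(y\)-derivatives. Since
\((\rho_0\alpha_\sigma)^{1/4}/\alpha_\sigma=(\beta_\sigma/\alpha_\sigma)^{1/2}\),
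the second identity follows.

For the third, \(A_0(0)J=0\) gives \(T_0^{-1}Ja=Z(0)Ja=\gamma_\Sigma^*\mu\) with
\(\mu=-\Lambda_0Ba\). Applying \(\gamma_\Sigma T_0\) yields
\(\mathsf S_0\mu=Ba\). Hence
\(\fq Ba=\iota^*\gamma_\Sigma^*\mu=\iota^*T_0^{-1}Ja=\st^*Ka\).
\end{proof}

By the first identity,
\(\cA_\delta=A_D-\zeta^2\fm-\delta\gamma_\Sigma^*\Lambda\gamma_\Sigma\) is the
interior operator of \cite{Gao}, so its Schur complement
\(\cM_\delta=J^*(\cA-\cA Q\cA)J\) is the same effective matrix. The same
identity and \eqref{eq:JZJ} give \(K=-B^*\Lambda_0B\) and
\(\Gamma_0=B^*\Lambda_1B\). The second identity says that
\(\cF(\omega)B=Y_\delta(\omega)|_{\delta=0}\). Thus \(\cF_1B=Y^{(1)}\), and the
two definitions of \(\Gamma_1\) agree.

\end{document}
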